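\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\def\R{\mathbb R}
\def\cx{\mathbb C}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\Sch{\mathscr S}
\def\bA{\mathbf A}
\def\bD{\mathbf D}
\def\bT{\mathbf T}
\def\phi{\varphi}
\def\ev{\mathrm{ev}}
\def\odd{\mathrm{odd}}
\def\Spin{\mathrm{Spin}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conc}{Conc}
\DeclareMathOperator{\supp}{supp}
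\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Td}{Td}

\title[The exact concentration set]{The Exact Concentration Set and Localization for Perturbed Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_s=D+s\A$, where $D$ is any first order elliptic operator on a closed manifold and $\A$ is any bundle map. We determine the exact set on which the modes of energy at most $\lambda(s)$ concentrate, whenever $\lambda=o(s^2)$ and $\lambda\ne O(s^{2/3})$. Neither condition can be relaxed. For Dirac operators concentrating on submanifolds, we show that first order non-degeneracy alone reduces $D_s$, in the norm resolvent sense, to a new concentrating family $D^Z+\sqrt s\,\A^Z$ on the singular set. This gives the index localization formula proposed by Maridakis, in a generality where his spectral separation theorem is false. We also localize the index for generic $\A$, whose singular set is only stratified.
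\end{abstract}

\maketitle

\section{Introduction}

Let $D:\Gamma(E)\to\Gamma(F)$ be a real elliptic operator of first order, with symbol $\sigma$, on a closed manifold $X$. A bundle map $\A:E\to F$ deforms it to the family
\[
D_s\ =\ D+s\A .
\]
M.~Maridakis \cite{m1} showed that if
\begin{equation}\label{cond}
\A^*\sigma(u)=\sigma(u)^*\A\qquad\text{for all } u\in T^*X,
\end{equation}
then the eigensections of $D_s^*D_s$ with eigenvalue $O(s)$ concentrate, as $s\to\infty$, on the set $Z_\A$ where $\A$ is singular. He also suggested that $\ind D$ should be a sum of indices of Dirac operators on the pieces of $Z_\A$, built from the 1-jet of $\A$. We look for the sharp forms of these two statements.

For the first we drop \eqref{cond} altogether and put
\begin{equation}\label{defY}
Y_\A\ =\ \{x\in X \mid \A_x+i\sigma(u)\text{ is singular for some } u\in T_x^*X\}.
\end{equation}
By Theorem~\ref{main}, the spectral subspaces of $D_s^*D_s\oplus D_sD_s^*$ for $[0,\lambda(s)]$ concentrate on $Y_\A$, \emph{and on no smaller closed set}, provided that
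\begin{equation}\label{range}
\lambda(s)=o(s^2)\qquad\text{and}\qquad \lambda(s)\neq O(s^{2/3}).
\end{equation}
For every other function $\lambda$ there is a counterexample. In this range, the equality $Y_\A=Z_\A$ is therefore necessary and sufficient for concentration on $Z_\A$. The main point is that every point of $Y_\A$, however degenerate, traps a section of energy $O(s^{2/3})$. This is far below the harmonic oscillator scale $s$, and is forced by a parity symmetry of the linearized operator.

For the second statement, let $D$ be a Dirac operator and assume \eqref{cond}. Suppose that $Z_\A$ is a disjoint union of closed submanifolds $Z_\ell$ on which $\A$ has constant rank, and that
\begin{equation}\label{loj}
|\A_xv|\ \ge\ \kappa\,\dist(x,Z_\A)^\alpha\,|v|\qquad\text{for some }\kappa>0,\ 0<\alpha<2 .
\end{equation}
Theorem~\ref{loc} shows that $D_s$ is asymptotically equivalent to a family $D^Z+\sqrt s\,\A^Z$ on a finite rank bundle over $Z_\A$, and that $\ind D=\sum_\ell\ind D^{Z_\ell}$. The index formula fails for $\alpha=2$. The term $\sqrt s\,\A^Z$ cannot be omitted: it can make every eigenvalue of $D_s^*D_s$ tend to zero. For generic $\A$ the rank strata need not be closed. In that case we show that every unbounded $\lambda=o(s^2)$ has concentration set $Z_\A$ (Theorem~\ref{strat}), and we compute $\ind D$ from a Dirac operator on a canonical closed manifold lying over $Z_\A$ (Theorem~\ref{generic}). This last computation is cohomological; we do not identify the limiting spectrum when the strata are not closed.

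The closest earlier work is the sequel \cite{m2} to \cite{m1}. It proves decay of the form $e^{-\epsilon s}$ under \eqref{cond}; see also G.~Parker \cite{p}. It also proves spectral separation and index localization along submanifolds, under two hypotheses that we remove. The normal derivative $A(y)$ of the perturbation must satisfy a Clifford relation $A(y)^2=|y|^2Q$, and the eigenvalues of $Q$ must have constant multiplicities. In a recent application, J.~Lee \cite{l} had to stabilize and deform his perturbation to meet them. For isolated zeros of a complex linear $\A$, the index formula under \eqref{loj} is due to I.~Prokhorenkov and K.~Richardson \cite{pr}. The exponent $2/3$ is familiar from subelliptic resolvent estimates \cite{dsz, d}, which bound particular operators from below. Here it appears in an upper bound valid for all systems.

Section~\ref{sec2} proves the concentration theorem and Section~\ref{sec3} shows that it is optimal. Section~\ref{sec4} treats submanifolds, using the rescaling of Bismut and Lebeau \cite{bl}. Section~\ref{sec5} deals with stratified singular sets, and Section~\ref{sec6} contains two counterexamples that mark the limits of Theorem~\ref{loc}.

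\section{The Exact Concentration Principle}\label{sec2}

Let $X$ be a closed connected Riemannian $n$-manifold and let $E$, $F$ be real vector bundles with metrics. Let $D:\Gamma(E)\to\Gamma(F)$ be a first order elliptic operator, with symbol defined by $[D,f]=\sigma(df)$, and let $\A:E\to F$ be any smooth bundle map. On $S=E\oplus F$, with grading $\gamma=1\oplus(-1)$, we form the odd self-adjoint operators
\[
\bD=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad
\bA=\begin{pmatrix}0&\A^*\\ \A&0\end{pmatrix},\qquad \bD_s=\bD+s\bA\quad(s\ge1).
\]
The symbol $c(u)$ of $\bD$ is skew-adjoint. We complexify when convenient. Unmarked norms of sections are $L^2$ norms, and $C$, $\kappa$ denote positive constants independent of $s$.

\begin{defn}
Given a function $\lambda(s)\ge0$, let $\E_s$ be the sum of the eigenspaces of $\bD_s^2=D_s^*D_s\oplus D_sD_s^*$ with eigenvalue at most $\lambda(s)$. The \emph{concentration set} $\Conc(\lambda)$ is the complement of the union of all open sets $O$ such that
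\[
\sup\{\|\xi\|_{L^2(O)} \mid \xi\in\E_s,\ \|\xi\|\le 1\}\to0\qquad\text{as } s\to\infty .
\]
\end{defn}

The rate of decay will be governed by the function
\[
\rho(x)=\min\{|v| \mid \bA_x+c(v+iu)\text{ is singular},\ \ u,v\in T^*_xX\}.
\]
By ellipticity, $u$ stays bounded here when $v$ does. So the minimum is attained and $\rho$ is lower semicontinuous. For a real covector $e\neq0$, the polynomial $t\mapsto\det(\bA_x+c(\zeta+te))$ has non-zero leading coefficient, so its roots move continuously with $x$. Thus $\rho$ is finite and continuous. The two blocks of $\bA+ic(u)$ are $\A+i\sigma(u)$ and its adjoint, so $\rho^{-1}(0)=Y_\A$. Let $d(x)$ be the infimum of $\int\rho$, taken with respect to arc length, over the paths from $x$ to $Y_\A$.

\medskip

We first study the local models. A \emph{linear system} on $\R^k$, with coefficients in a Hermitian vector space $K\ne0$, is an operator
\[
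\N=\sum_{j=1}^k(b_j\partial_j+a_jy_j),\qquad b_j^*=-b_j,\quad a_j^*=a_j .
\]
Writing $w_1,\dots,w_{2k}$ for the operators $y_j$ and $-i\partial_j$, we have $\N=\sum m_\alpha w_\alpha$ with $m_\alpha$ Hermitian. The system is \emph{elliptic} if its symbol $m(\omega)=\sum m_\alpha\omega_\alpha$ is invertible for all $\omega\in\R^{2k}\setminus0$. Let $\B^j$ be the Hilbert space of functions that are mapped into $L^2$ by all products of at most $j$ of the $w_\alpha$. An elliptic linear system is self-adjoint with domain $\B^1$, is Fredholm from $\B^{j+1}$ to $\B^j$, and has discrete spectrum with Schwartz eigenfunctions (see \cite[Ch.~IV]{sh} and, for systems, \cite[Ch.~3]{pa}).

Every linear system interchanges even and odd functions of $y$. This has the following consequences.

\begin{lemma}[Parity Lemma]\label{parity}
Let $\N$ be a linear system on $\R^k$.
\begin{enumerate}
\item[(a)] If $\N$ is elliptic, then the even and odd parts of its kernel satisfy
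\[
\dim\ker^{\ev}\N-\dim\ker^{\odd}\N\ =\ 2^{-k}\dim K .
\]
\item[(b)] Whether or not $\N$ is elliptic, there is a constant $C$ such that for each $0<\tau\le1$ some Schwartz function $f$ satisfies
\[
\|f\|=1,\qquad \|\N f\|^2\le C\tau,\qquad \|f\|_{\B^2}\le C/\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an elliptic system $L$, let $\nu(L)$ be the index of $L:\B^1_{\ev}\to L^2_{\odd}$. By self-adjointness $\nu(L)=\dim\ker^\ev L-\dim\ker^\odd L$. Consider Witten's model operator \cite{w}, with coefficients in $\Lambda^*\cx^k$:
\[
\W=\sum_j\big((e_j\wedge-\iota_j)\partial_j+(e_j\wedge+\iota_j)y_j\big),\qquad
\W^2=\sum_\alpha w_\alpha^2+2\deg-k .
\]
Its kernel is spanned by the even function $e^{-|y|^2/2}$. The linear system
\[
L_{t,\tau}\ =\ t\,\N\otimes(-1)^{\deg}+\tau\,1\otimes\W ,
\]
with coefficients in $K\otimes\Lambda^*\cx^k$, has a symbol whose square is $t^2m(\omega)^2+\tau^2|\omega|^2$. So it is elliptic for $\tau>0$, and homotopy invariance gives $\nu(L_{t,\tau})=\nu(L_{0,1})=\dim K$. If $\N$ is elliptic, the homotopy extends to $L_{1,0}$, which is a sum of $2^k$ copies of $\pm\N$. This proves (a).

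For (b), put $L=L_{1,\tau}$. The coefficients of $\W$ anticommute with $(-1)^{\deg}$, so the cross term in $L^2$ involves only the commutators $[\N,w_\alpha]$. It is therefore $\tau$ times a constant matrix, and
\begin{equation}\label{Lest}
\|\N f\|^2+\tau^2\sum_\alpha\|w_\alpha f\|^2\ \le\ \|Lf\|^2+C\tau\|f\|^2 .
\end{equation}
Since $\nu(L)>0$, we can choose $f\in\ker L$ with $\|f\|=1$. Then $\|\N f\|^2\le C\tau$ and $\|w_\alpha f\|^2\le C/\tau$. Next, $Lw_\alpha f=[L,w_\alpha]f$ has norm at most $C$, so \eqref{Lest} applied to $w_\alpha f$ gives $\tau^2\|w_\beta w_\alpha f\|^2\le C$. Altogether
\[
\tau^{-1}\|\N f\|^2+\tau^2\|f\|_{\B^2}^2\le C\|f\|^2 .
\]
Both sides are sums over the $2^k$ components of $f$ with values in $K$. Hence some non-zero component satisfies the same inequality.
\end{proof}

\begin{rem}
The number in (a) is the Atiyah--Bott fixed point contribution of $y\mapsto-y$. Bounding eigenvalues by means of an auxiliary index is an idea of Vafa and Witten \cite{vw}. The operator $L_{1,\tau}$ resembles the spectral localizer \cite{ls}; phase space localizers appear in \cite{jm}. What matters here is that $\nu(L_{1,\tau})$ can never vanish.
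\end{rem}

\begin{theorem}[Exact Concentration Principle]\label{main}
Let $D$ and $\A$ be arbitrary, as above.
\begin{enumerate}
\item[(a)] Suppose $\lambda=o(s^2)$. Given $\epsilon>0$ and $j\ge0$, for all large $s$ we have
\[
|\nabla^j\xi(x)|\ \le\ e^{-s(d(x)-\epsilon)}\|\xi\|\qquad(\xi\in\E_s,\ x\in X).
\]
If $Y_\A$ is empty, then $\E_s=0$ for large $s$.
\item[(b)] For every $p\in Y_\A$ there is a constant $C$ such that, for all large $s$, some $\xi_s\in\Gamma(S)$ satisfies
\[
\|\xi_s\|=1,\qquad\supp\xi_s\subset B(p,Cs^{-1/3}),\qquad\|\bD_s\xi_s\|^2\le Cs^{2/3}.
\]
\item[(c)] If $\lambda$ satisfies \eqref{range}, then $\Conc(\lambda)=Y_\A$. For any other $\lambda$, this fails for some pair $(D,\A)$ that satisfies \eqref{cond}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use Agmon's method \cite{ag}. Let $V$ be an endomorphism of $S$ such that $ic(u)+V_x$ is invertible for all $u$ and all $x$ in a compact set $X'$. By ellipticity and compactness, $|(ic(u)+sV_x)v|\ge\kappa(|u|+s)|v|$ over $X'$. With coefficients frozen at a point of $X'$, Plancherel's theorem gives
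\begin{equation}\label{param}
\|\nabla\eta\|+s\|\eta\|\le C\|(\bD+sV)\eta\| .
\end{equation}
On a small ball the variation of the coefficients can be absorbed, and a partition of unity adds errors of size $O(\|\eta\|)$. So \eqref{param} holds for large $s$ and all $\eta$ supported in $X'$. Taking $V=\bA$ settles the case $Y_\A=\emptyset$.

Otherwise $d$ is Lipschitz, with $|\nabla d|\le\rho$ almost everywhere. By mollifying $(1-\delta)\max(d-\delta,0)$ for small $\delta$, we obtain a smooth $\phi\ge d-\epsilon/2$ that vanishes near $Y_\A$ and has $|d\phi|<\rho$ off $Y_\A$. Let $\chi$ be a cutoff that vanishes near $Y_\A$ and equals $1$ near $\supp\phi$. Then \eqref{param} applies to $V=\bA-c(d\phi)$ on $\supp\chi$. If $\bD_s\xi=\mu\xi$ with $\mu^2\le\lambda(s)$, then $\eta=e^{s\phi}\chi\xi$ satisfies
\[
(\bD+sV)\eta=\mu\eta+c(d\chi)\xi .
\]
Since $\mu=o(s)$, we get $\|\eta\|\le Cs^{-1}\|\xi\|$, and so $\|e^{s\phi}\xi\|\le2\|\xi\|$. After rescaling, interior elliptic estimates give $|\nabla^j\xi(x)|\le Cs^{j+n/2}\|\xi\|_{L^2(B(x,1/s))}$. Finally $\|\xi\|_{H^1}\le Cs\|\xi\|$ on $\E_s$, so $\dim\E_s\le Cs^n$. Summing over an orthonormal basis of eigensections and absorbing the powers of $s$ into $e^{s\epsilon/2}$ proves (a).

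\smallskip
(b) Take coordinates centered at $p$ and an orthonormal frame of $S$. Then $\bD=\sum c_j(x)\partial_j+b(x)$ with $c_j$ skew-adjoint. Choose $u\in\R^n$ so that the Hermitian matrix $H(x)=\bA(x)+i\sum u_jc_j(x)$ has a kernel $K\neq0$ at $x=0$, and let $\pi$ be the orthogonal projection onto $K$. In the variable $y=\sqrt s\,x$,
\[
e^{-isu\cdot x}\,\bD_s\,e^{isu\cdot x}=sH(0)+\sqrt s\,\M+\mathcal R_s,
\]
where $\M=\sum_j\big(c_j(0)\partial_{y_j}+y_j\,\partial_jH(0)\big)$ and
\[
|\mathcal R_sf|\le C\big((1+|y|^2)|f|+|y||\partial_yf|\big).
\]
The chart lies in $|y|\le C\sqrt s$. On it, $\|\mathcal R_sf\|$ is therefore bounded both by $C\|f\|_{\B^2}$ and by $C\sqrt s\|f\|_{\B^1}$.

Apply Lemma~\ref{parity}(b) to the linear system $\N=\pi\M\pi$ with $\tau=s^{-1/3}$. We obtain a $K$-valued $f$ with $\|f\|=1$, $\|\N f\|\le Cs^{-1/6}$ and $\|f\|_{\B^2}\le Cs^{1/3}$. Put
\[
f_1=-s^{-1/2}H(0)^{-1}(1-\pi)\M f ,
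\]
the inverse being taken on $K^\perp$. Then $\|f_1\|_{\B^1}\le Cs^{-1/6}$, and
\[
(sH(0)+\sqrt s\,\M+\mathcal R_s)(f+f_1)=\sqrt s\,\N f+\mathcal R_sf+(\sqrt s\,\M+\mathcal R_s)f_1
\]
has norm $O(s^{1/3})$ on the chart. The norm of $f$ on $\{|y|\ge Rs^{1/6}\}$ is at most $C/R^2$; fix $R$ so that this is less than $1/2$. Let $\chi$ be a compactly supported function equal to $1$ on $\{|x|\le R\}$, and set
\[
\xi=s^{n/4}\chi(s^{1/3}x)\,e^{isu\cdot x}(f+f_1)(\sqrt s\,x).
\]
The derivative of the cutoff is $O(s^{1/3})$, so $\|\bD_s\xi\|\le Cs^{1/3}$, while $\|\xi\|\ge\kappa$. The real or the imaginary part of $\xi$, normalized, is the required section.

\smallskip
(c) Part (a) gives $\Conc(\lambda)\subset Y_\A$. For $p\in Y_\A$, the distance from $\xi_s$ to $\E_s$ is at most $Cs^{1/3}\lambda(s)^{-1/2}$ by the spectral theorem. This tends to zero along a sequence $s\to\infty$, so $p\in\Conc(\lambda)$. The last assertion is proved in Example~1 below.
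\end{proof}

\begin{cor}\label{criterion}
For $\lambda$ as in \eqref{range}, we have $\Conc(\lambda)\subset Z_\A$ if and only if $\A_x+i\sigma(u)$ is invertible for all $x\notin Z_\A$ and all $u$. In that case $\Conc(\lambda)=Z_\A$. This holds, in particular, under \eqref{cond}.
\end{cor}

\begin{proof}
We always have $Z_\A\subset Y_\A$. Under \eqref{cond},
\[
(\A+i\sigma(u))^*(\A+i\sigma(u))=\A^*\A+\sigma(u)^*\sigma(u),
\]
so $Y_\A=Z_\A$.
\end{proof}

\section{First Examples}\label{sec3}

In Examples 1 and 2 we take $X=\R/2\pi\mathbb Z$, $E=F=\R$ and $D=d/dx$. Every function $\A$ then satisfies \eqref{cond}.

\medskip
\noindent{\bf Example 1:} {\it The range \eqref{range} is exact.}
Suppose first that $\limsup\lambda/s^2>a^2>0$, and let $\A=a$. Then $Y_\A$ is empty. But the constants lie in $\E_s$ for arbitrarily large $s$, so $\Conc(\lambda)=X$.

Now suppose $\lambda=O(s^{2/3})$, and let $\A=a(1-\cos x)$ with $a\ge1$, so that $Y_\A=\{0\}$. Put $t=sa$ and $T=\pm\, d/dx+t(1-\cos x)$. Choose $\psi\in C_c^\infty(-2,2)$ with $\psi'=1$ on $[-1,1]$. For $|x|\le\pi$ put $y=t^{1/3}x$ and $\phi=\mp\epsilon\psi(y)$. Since $1-\cos x\ge x^2/5$, integration by parts gives
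\[
\langle T\xi,e^\phi\xi\rangle\ \ge\ t^{1/3}\int\Big(\frac{y^2}5+\frac\epsilon2\psi'(y)\Big)e^\phi\xi^2\,dx\ \ge\ \kappa\, t^{1/3}\|\xi\|^2
\]
for a small fixed $\epsilon$. Hence $\bD_s^2\ge\kappa'(sa)^{2/3}$ with $\kappa'$ independent of $a$. For large $a$ we get $\Conc(\lambda)=\emptyset$.

\medskip
\noindent{\bf Example 2:} {\it The rate of decay, and the role of the adjoint.}
Let $\A=a\sin x$ with $a>0$, so that $\rho=a|\sin x|$. The solution $e^{-sa(1-\cos x)}$ of $D_s\xi=0$ equals $e^{-sd(x)}$ for $|x|\le\pi/2$. So the rate in Theorem~\ref{main}(a) is attained.

Here $D_s^*D_s=-\partial^2+s^2a^2\sin^2x-sa\cos x$. Let $\chi$ be supported in $|x-\pi|\le\pi/3$ and equal to $1$ near $\pi$. An eigenfunction with eigenvalue at most $sa/4$ satisfies $\frac14sa\|\chi\xi\|^2\le\|\chi'\xi\|^2$, which is exponentially small. The span of these eigenfunctions thus avoids the point $\pi\in Y_\A$.

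On the other hand, for any pair $(D,\A)$ and any $v\in\ker(\A_p+i\sigma(u))$, a bump function $\chi$ gives a section $\xi=e^{isu\cdot x}\chi(\sqrt s\,x)v$ with $\|D_s\xi\|^2\le Cs\|\xi\|^2$. So for $D_s^*D_s$ alone, Theorem~\ref{main}(c) holds with $O(s)$ in place of $O(s^{2/3})$.

\medskip
\noindent{\bf Example 3:} {\it Concentration without \eqref{cond}.}
On a flat 2-torus let $D=\bar\partial$ and $\A f=af+b\bar f$, where $a$ and $b$ are complex functions. With $\zeta=\frac i2(u_1+iu_2)$, we have
\[
\det(\A+i\sigma(u))=\det\begin{pmatrix}a+\zeta&b\\ \bar b&\bar a-\bar\zeta\end{pmatrix}
=|a|^2-|b|^2-|\zeta|^2+2i\,\mathrm{Im}(\zeta\bar a).
\]
So $Z_\A=\{|a|=|b|\}$ and $Y_\A=\{|a|\ge|b|\}$. Concentration on $Z_\A$ occurs exactly when $|a|\le|b|$ everywhere, whereas \eqref{cond} requires $a\equiv0$.

\section{Localization along Submanifolds}\label{sec4}

From now on $D$ is a Dirac operator, meaning that $c(u)^2=-|u|^2$, and $\A$ satisfies \eqref{cond}. By \cite[Lemma~2.7]{m1}, this says that $\bA$ anticommutes with every $c(u)$.

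\begin{lemma}\label{basic}
We have $\|\xi\|_{H^1}+s\|\bA\xi\|\le C(\|\bD_s\xi\|+\sqrt s\|\xi\|)$. If a bundle map $\Theta$ commutes with $c$ and $\bA$, and $|\bA\Theta v|\ge\kappa|\Theta v|$ for all $v$, then
\[
\|\Theta\xi\|\le Cs^{-1}(\|\bD_s\xi\|+\|\xi\|).
\]
\end{lemma}

\begin{proof}
We have $\bD_s^2=\bD^2+s^2\bA^2+s(\bD\bA+\bA\bD)$, and $\bD\bA+\bA\bD$ is a bundle map. This gives the first inequality. For the second, apply the first to $\Theta\xi$ and note that $[\bD_s,\Theta]$ is a bundle map independent of $s$.
\end{proof}

Near a point $p\in Z_\A$, the eigenspaces of $\bA$ with eigenvalues close to $0$ add up to a smooth bundle $K$ with $K_p=\ker\bA_p$. It is a graded Clifford submodule, because $\bA^2$ commutes with $\gamma$ and $c$, and $\bA$ is invertible on $K^\perp$. We write $\pi$ for the orthogonal projection onto $K$, and put $\bD_K=\pi\bD\pi$ and $\bA_K=\bA|_K$.

\begin{defn}
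We call $\A$ \emph{non-degenerate} if $Z=Z_\A$ is a non-empty finite disjoint union of closed submanifolds $Z_\ell$, the rank of $\A$ is constant on each $Z_\ell$, and \eqref{loj} holds.
\end{defn}

Assume this for the rest of the section. Then $K$ is defined on a tubular neighborhood of $Z$, and $\bA_K$ vanishes on $Z$. Let $N$ be the normal bundle; its rank $k$ may depend on $\ell$. For $y\in N_z$ set
\[
A(y)=\pi(\nabla_y\bA)\pi\ :\ K_z\to K_z .
\]
This map is odd and symmetric, and anticommutes with $c$. It is invertible for $y\neq0$: otherwise the least singular value of $\bA$ at $\exp(ty)$ would be $O(t^2)$, contrary to \eqref{loj}. Conversely, invertibility gives \eqref{loj} with $\alpha=1$.

For an orthonormal basis $\{e_j\}$ of $N_z$, the \emph{normal operator} on $L^2(N_z;K_z)$ and its square are
\begin{equation}\label{normal}
\N_z=\sum_jc(e^j)\partial_j+A(y),\qquad
\N_z^2=-\sum_j\partial_j^2+A(y)^2+\sum_jc(e^j)A(e_j).
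\end{equation}
It is an elliptic linear system, and it anticommutes with $\gamma$ and with $c(T_z^*Z)$. By Lemma~\ref{parity} its kernel is never zero. However, the dimension of the kernel can jump (see Example~5), so we need a substitute for the kernel bundle.

Let $\Sch\to Z$ be the bundle whose fiber is the space of Schwartz functions $N_z\to K_z$. In local orthonormal frames, the resolvent of $\N_z$ is smooth in $z$ as a map $\B^j\to\B^{j+1}$. Let $\V^a_z$ be the spectral subspace of $\N_z$ for $[-a,a]$. Wherever $\pm a$ are not eigenvalues, it follows that $\V^a$ is a smooth finite rank subbundle of $\Sch$, and that $\N^{-1}$ is smooth on its orthogonal complement. In particular, $h(\N)$ is a smooth family of finite rank operators on $\Sch$ for every $h\in C_c^\infty(\R)$.

\begin{defn}
Let $W\subset\Sch$ be a smooth subbundle of finite rank that is invariant under $\gamma$ and $c(T^*Z)$. Let $\Pi$ be the orthogonal projection onto $W$, and put $\bA^Z=\Pi\N|_W$. We call $W$ \emph{admissible} if there is an $a>0$ such that, for all $z$, the operators $\N_z$ and $\bA^Z_z$ have the same eigenspaces for the eigenvalues in $[-a,a]$.
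\end{defn}

This notion depends only on the Clifford module and the 1-jet of $\A$ along $Z$. If $\dim\ker\N_z$ is locally constant, then $W=\ker\N$ is admissible and $\bA^Z=0$. In general we use parity again. The first step of the next proof resembles the construction of spectral sections in \cite{mp}.

\begin{lemma}\label{admissible}
Admissible bundles always exist.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\R)$ be even, with $0\le h\le1$ and $h=1$ on $[-1,1]$, and put $P=h(\N)$. Let $Q$ be the projection onto the Hermite functions of degree at most $m$ in each fiber. By compactness, $\|(1-Q)P\|<1/8$ on all of $Z$ when $m$ is large. The finite rank self-adjoint operator
\[
1-(1-P)(1-Q)(1-P)\ =\ Q+P(1-Q)+(1-P)(1-Q)P
\]
is then within $1/4$ of $Q$. It is the identity on $\V^1$, and it commutes with $\gamma$, with $c(T^*Z)$ and with $y\mapsto-y$. Its spectral subspace for $(\frac12,\infty)$ is therefore a smooth finite rank subbundle of $\Sch$ that contains $\V^1$ and has these symmetries. Let $W_\odd$ consist of the odd functions in it, and define
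\[
W_\ev=\{f\in\Sch \mid f\text{ is even},\ \N f\in W_\odd\},\qquad W=W_\ev\oplus W_\odd .
\]
Locally we can choose $a\in(0,1)$ with $\pm a$ outside the spectrum. Then $W_\ev=\V^a_\ev\oplus\N^{-1}(W_\odd\ominus\V^a_\odd)$, so $W$ is a smooth bundle. It is invariant under $\gamma$ and $c(T^*Z)$, and contains $\V^1$. At each point, $\N$ maps $W_\ev\ominus\V^1_\ev$ bijectively onto $W_\odd\ominus\V^1_\odd$ and strictly increases norms. This map and its adjoint are the two blocks of $\bA^Z$ on $W\ominus\V^1$. So $\bA^Z$ has no eigenvalue in $[-1,1]$ there.
\end{proof}

Identify the tubular neighborhood with a neighborhood of the zero section of $N$ by the exponential map. Identify $K$ with the pullback of $K|_Z$ by a graded isometry that is the identity on $Z$. Multiply sections by the square root of the Jacobian, so that $L^2$ norms are computed with the measure $dy\,dz$. After the substitution $y\mapsto y/\sqrt s$, Taylor's formula turns $\bD_K+s\bA_K$ into
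\begin{equation}\label{expansion}
\sqrt s\,\N+\D_0+s^{-1/2}\mathcal R_s ,
\end{equation}
where, in local coordinates and frames,
\[
|\mathcal R_s\Phi|\le C(1+|y|)^3(|\Phi|+|\partial_y\Phi|+|\partial_z\Phi|).
\]
The operator $\D_0$ is $\sum_b c(dz_b)\partial_{z_b}$ plus a differential operator along the fibers, with coefficients polynomial in $y$. As a coefficient of the expansion, it is globally defined, odd and symmetric. For an admissible $W$, it follows that
\[
\bD^Z=\Pi\,\D_0|_{\Gamma(W)}
\]
is an odd self-adjoint Dirac operator on $Z$, with symbol $c|_{T^*Z}$. This symbol anticommutes with $\bA^Z$. We write $D^Z=\bigoplus D^{Z_\ell}$ and $\A^Z$ for the blocks of $\bD^Z$ and $\bA^Z$ defined on the part of $W$ where $\gamma=1$.

\begin{theorem}[Localization]\label{loc}
Let $\A$ be non-degenerate, let $W$ be admissible, and put $\bT_s=\bD^Z+\sqrt s\,\bA^Z$. For large $s$ there are isometric embeddings $J_s:L^2(Z;W)\to L^2(X;S)$, commuting with $\gamma$, such that
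\[
\big\|(\bD_s-i)^{-1}-J_s(\bT_s-i)^{-1}J_s^*\big\|\ \le\ C\varepsilon_s .
\]
Here $\varepsilon_s=s^{-1/4}$ in general, and $\varepsilon_s=s^{-1/2}$ if $\bA^Z=0$. Moreover,
\[
\ind D\ =\ \sum_\ell\ind D^{Z_\ell}.
\]
\end{theorem}

\begin{proof}
Fix a cutoff $0\le\beta\le1$ that is supported in the tubular neighborhood and equals $1$ near $Z$. Define
\[
(U_s\Phi)(z,y)=s^{k/4}\beta(z,y)\,\Phi(z,\sqrt s\,y),\qquad J=U_s|_{L^2(Z;W)} .
\]
Then $\|U_s\|\le1$ and $J^*J=1+O(s^{-\infty})$. We take $J_s=J(J^*J)^{-1/2}$, so it suffices to prove the estimate with $J$.

Choose even functions $h,h_0\in C_c^\infty(-a,a)$ with $h_0=1$ near $0$ and $h=1$ on $\supp h_0$. Put $P=h(\N)$, $P_0=h_0(\N)$ and $q(t)=(1-h(t))/t$. By admissibility, $P$ and $P_0$ vanish on $W^\perp$ and equal $h(\bA^Z)$ and $h_0(\bA^Z)$ on $W$. They commute with $c(T^*Z)$. For $\phi\in\Gamma(W)$ write $\|\phi\|_*=\|\bT_s\phi\|+\|\phi\|$. Lemma~\ref{basic} on $Z$, with parameter $\sqrt s$, gives
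\begin{equation}\label{onZ}
\begin{gathered}
\|(1-P)\phi\|+\|(1-P_0)\phi\|\le Cs^{-1/2}\|\phi\|_*,\\
s^{-1/2}\|\phi\|_{H^1}\le C\varepsilon_s\|\phi\|_* .
\end{gathered}
\end{equation}
When $\bA^Z=0$, the second inequality is just the elliptic estimate for $\bD^Z$.

\smallskip
\noindent{\it Step 1: intertwining.}
The operator $\mathrm{II}=(1-\pi)\bD\pi$ is a bundle map. Put $\tilde U_s=(1-s^{-1}\bA^{-1}\mathrm{II})U_s$, the inverse being taken on $K^\perp$. Then
\[
\bD_s\tilde U_s=(\bD_K+s\bA_K)U_s-s^{-1}\bD\bA^{-1}\mathrm{II}\,U_s .
\]
Let $\Psi:W\to\Sch$ be any smooth bundle map. We have $\|U_s\Psi\phi\|_{H^1}\le C\sqrt s\|\phi\|_{H^1}$, and the terms involving $d\beta$ are $O(s^{-\infty})\|\phi\|$. So \eqref{expansion} yields
\begin{equation}\label{transfer}
\|\bD_s\tilde U_s\Psi\phi-U_s(\sqrt s\,\N+\D_0)\Psi\phi\|\le Cs^{-1/2}\|\phi\|_{H^1}.
\end{equation}
Now take $\Psi=q(\N)\D_0P_0$. This is a bundle map, since its symbol is $q(\N)P_0c(u)=0$. The commutator $[\D_0,P]$ is also a bundle map, and
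\[
\N\Psi=(1-P)\D_0P_0=[\D_0,P]P_0 .
\]
Since $P\bT_s=\sqrt s\,\N P+P\D_0$ on $\Gamma(W)$, we obtain
\[
(\sqrt s\,\N+\D_0)(P-s^{-1/2}\Psi)=P\bT_s+[\D_0,P](1-P_0)-s^{-1/2}\D_0\Psi .
\]
Define $I_s=\tilde U_s(P-s^{-1/2}\Psi)$. By \eqref{onZ} and \eqref{transfer},
\begin{equation}\label{Is}
\|I_s-JP\|\le Cs^{-1/2},\qquad\|\bD_sI_s\phi-JP\bT_s\phi\|\le C\varepsilon_s\|\phi\|_* .
\end{equation}
By density this holds for all $\phi\in H^1$. Hence $(\bD_s+i)^{-1}JP-JP(\bT_s+i)^{-1}=O(\varepsilon_s)$. Put $R=(\bD_s-i)^{-1}$ and $R'=(\bT_s-i)^{-1}$. Taking adjoints, and using \eqref{onZ} for both resolvents of $\bT_s$, we find
\begin{equation}\label{adj}
\|PJ^*R-R'PJ^*\|+\|(1-P)R'\|+\|R'(1-P)\|\le C\varepsilon_s .
\end{equation}

\smallskip
\noindent{\it Step 2: a lower bound.} We claim that, for large $s$,
\begin{equation}\label{coercive}
\|\xi\|\le C\|PJ^*\xi\|+Cs^{-1/2}\|\bD_s\xi\| .
\end{equation}
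Let $\delta>0$ be small, with $\beta=1$ on $\{|y|<\delta\}$. Take a cutoff $\chi$ supported there and equal to $1$ near $Z$, and put $\eta=\chi\pi\xi$. Lemma~\ref{basic} and its proof, with $\Theta=1-\chi\pi$, give
\begin{equation}\label{cut}
\|\xi-\eta\|\le C_\delta s^{-1}(\|\bD_s\xi\|+\|\xi\|),\qquad\|\bD_s\eta\|\le\|\bD_s\xi\|+C_\delta\|\xi\| .
\end{equation}
The operator $B=\bD_K\bA_K+\bA_K\bD_K$ is a bundle map, and
\[
\|\bD_s\eta\|^2\ge\|\bD_K\eta\|^2+s^2\|\bA_K\eta\|^2+s\langle B\eta,\eta\rangle .
\]
We estimate the three terms, with $C$ independent of $\delta$. Since $\bD_K^2$ is a connection Laplacian up to first order terms, discarding the tangential derivatives gives
\[
\|\bD_K\eta\|^2\ge(1-C\delta)\|\partial_y\eta\|^2-C_\delta\|\eta\|^2 .
\]
Since $\bA_K=A(y)+O(|y|^2)$ and $|A(y)v|\ge\kappa|y||v|$, we have $|\bA_K\eta|^2\ge(1-C\delta)|A(y)\eta|^2$. Since $\bA_K$ vanishes on $Z$, we have $B=\sum c(e^j)A(e_j)+O(|y|)$. Comparing with \eqref{normal}, we see that $\tilde\eta=U_s^*\eta$ satisfies
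\[
\|\bD_s\eta\|^2\ge(1-C\delta)\,s\|\N\tilde\eta\|^2-(C\delta s+C_\delta)\|\eta\|^2 .
\]
Also $1-P=q(\N)\N$ with $q$ bounded, so
\[
\|\eta\|=\|\tilde\eta\|\le\|P\tilde\eta\|+C\|\N\tilde\eta\|
\le\|PJ^*\xi\|+\|\xi-\eta\|+C\|\N\tilde\eta\| .
\]
Combine the last two inequalities with \eqref{cut}. Choosing first $\delta$ small and then $s$ large proves \eqref{coercive}.

\smallskip
\noindent{\it Step 3: the resolvents.} For $f\in L^2(X;S)$ of norm $1$, put $\xi=Rf-I_sR'J^*f$. By \eqref{Is}, $\|\bD_s\xi\|\le C$. By \eqref{Is} and \eqref{adj},
\[
PJ^*\xi=R'PJ^*f-P^2R'J^*f+O(\varepsilon_s)=O(\varepsilon_s).
\]
So \eqref{coercive} gives $\|\xi\|\le C\varepsilon_s$. Since $I_sR'=JR'+O(\varepsilon_s)$, the resolvent estimate follows.

\smallskip
\noindent{\it Step 4: the index.} Consider
\[
\gamma_1=\gamma(1+2iR),\qquad\gamma_2=\gamma(1+2iJ_sR'J_s^*).
\]
The factors in parentheses are the Cayley transforms of $\bD_s$ and $\bT_s$, the latter extended by the identity. Because $\bD_s$ and $\bT_s$ are odd, $\gamma_1$ and $\gamma_2$ are self-adjoint involutions. They differ from $\gamma$ by compact operators. The relative index
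\[
\dim\{\gamma=1,\ \gamma_j=-1\}-\dim\{\gamma=-1,\ \gamma_j=1\}
\]
equals $\ind D_s$ for $j=1$ and $\ind(D^Z+\sqrt s\,\A^Z)$ for $j=2$. The relative index of projections with compact differences is additive, and vanishes for projections at distance less than $1$ \cite{ass}. Since $\|\gamma_1-\gamma_2\|\to0$, the two indices agree. Neither depends on zeroth order terms.
\end{proof}

When the kernel does not jump, each eigenvalue converges.

\begin{cor}\label{constant}
Suppose that $\dim\ker\N_z$ is locally constant, and take $W=\ker\N$. Then for each $j$, the $j$-th eigenvalues satisfy
\[
\lambda_j(D_s^*D_s)=\lambda_j(D^{Z*}D^Z)+O(s^{-1/2}),
\]
or $\lambda_j(D_s^*D_s)\to\infty$ if $D^{Z*}D^Z$ has fewer than $j$ eigenvalues. The same holds for the adjoints. The hypothesis is satisfied, with $\dim\ker\N_z=2^{-k}\dim K_z$, whenever $A(y)^2$ commutes with $A(y')$ for all $z$ and all $y,y'\in N_z$.
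\end{cor}

\begin{proof}
The operators $(1+\bD_s^2)^{-1}$ and $J_s(1+\bT_s^2)^{-1}J_s^*$ commute with $\gamma$ and differ by $O(s^{-1/2})$. The min-max principle gives the first assertion.

Under the commutation hypothesis, the joint eigenspaces of the maps $A(y)^2$ are preserved by $c$ and by all $A(y')$. On each of them $A(y)^2=\sum\mu_j^2y_j^2$ in a suitable orthonormal basis, with $\mu_j>0$. The symmetric matrix $c(e^j)A(e_j)$ then has square $\mu_j^2$. By \eqref{normal},
\[
\N_z^2\ge\sum_j(-\partial_j^2+\mu_j^2y_j^2-\mu_j).
\]
So the kernel consists of Gaussians. These are even, and Lemma~\ref{parity}(a) applies.
\end{proof}

\begin{rem}
The commutation hypothesis holds if $A(y)^2=|y|^2Q$. So Corollary~\ref{constant} recovers the spectral separation of \cite{m2} with no assumption on the eigenvalues of $Q$, and extends it from the zero eigenvalue to all eigenvalues. The hypothesis also holds whenever $A(y)^2$ is a scalar, as it is for the spinor-form pairs of \cite[Section~5]{m1}. The spinor therefore need not be modified as in \cite[Lemma~5.9]{m1}.
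\end{rem}

\section{Stratified Singular Sets}\label{sec5}

We keep the assumptions that $D$ is a Dirac operator and $\A$ satisfies \eqref{cond}, but no longer require $Z_\A$ to be a manifold. For a graded Clifford submodule $K\subset S_x$, let $\L(K)$ be the space of odd symmetric endomorphisms of $K$ that anticommute with $c$. We call $\A$ \emph{transverse} if, for every $p\in Z_\A$, the map
\[
T_pX\to\L(\ker\bA_p),\qquad y\mapsto\pi(\nabla_y\bA)\pi
\]
is onto. The target is the normal space to the rank stratum of $\L(S)$ through $\bA_p$. By Thom's theorem, a generic $\A$ satisfying \eqref{cond} is transverse.

\begin{theorem}\label{strat}
Suppose that $\A$ satisfies \eqref{loj}, with no assumption on the structure of $Z_\A\ne\emptyset$. This is the case whenever $\A$ is transverse. Then $\Conc(\lambda)=Z_\A$ for every $\lambda=o(s^2)$ with $\limsup_{s\to\infty}\lambda=\infty$.
\end{theorem}

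By Example~1, the conclusion fails for $\alpha=2$.

\begin{proof}
Write $Z=Z_\A$. Near a point $p\in Z$, trivialize $K$ as a graded Clifford module. Then $\bA_K$ becomes a smooth map $f$ with values in $\L(K_p)$, and $f(p)=0$.

If $\A$ is transverse, then $f$ is a submersion near $p$. Let $\mu$ be the least singular value of $f(x)$. Subtracting from $f(x)$ its restriction to $\ker(f(x)^2-\mu^2)$ gives a singular element of $\L(K_p)$ at distance $\mu$. Hence $\dist(x,Z)\le C\mu$ near $p$. By compactness, \eqref{loj} holds with $\alpha=1$.

Now assume \eqref{loj}, and let $O$ be an open set that meets $Z$. As in the proof of Theorem~\ref{main}(c), it suffices to find unit sections $\xi_s$ supported in $O$ with $\|\bD_s\xi_s\|$ bounded.

Choose $p\in O\cap Z$ where $\dim\ker\bA$ is least. Near $p$ we then have $Z=f^{-1}(0)$. Within this neighborhood, move $p$ to a point of $Z$ where the rank $k$ of $df$ is greatest. Choose $k$ components of $f$ whose differentials at $p$ are independent. Near $p$ their zero set is a submanifold $Z'\supset Z$, and $df$ vanishes on $T_zZ'$ for every $z\in Z$. By Taylor's formula along $Z'$, $|f(x)|\le C\dist(x,Z)^2$ for $x\in Z'$ near $p$. Together with \eqref{loj}, this forces $Z'=Z$ near $p$.

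So near $p$ we are in the situation of Section~\ref{sec4}, and $\N_z$ is elliptic. Move $p$ once more, to a point where $\dim\ker\N_z$ is least. Then $\ker\N$ is a smooth bundle near $p$, and it is non-zero by Lemma~\ref{parity}(a). Let $\Phi\ne0$ be a section of it with small support, and choose the cutoff $\beta$ so that $U_s\Phi$ is supported in $O$. By \eqref{expansion}, $\|\bD_sU_s\Phi\|$ is bounded, while $\|U_s\Phi\|\to\|\Phi\|$.
\end{proof}

We turn to the index. It vanishes when $n$ is odd, and there is nothing to localize when $Z_\A=X$. So assume that $n$ is even, $\A$ is transverse and $Z_\A\neq X$. We adapt to real Clifford modules the classical desingularization of degeneracy loci \cite{kl}; compare the residue formulas of \cite{hl}.

Let $G$ be the manifold of pairs $(x,\Sigma)$, where $\Sigma\subset S_x\otimes\cx$ is an irreducible graded Clifford submodule. Define
\[
G'=\{(x,\Sigma)\in G\mid\Sigma\perp\bar\Sigma\},\qquad
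\tilde Z=\{(x,\Sigma)\in G'\mid\bA_x|_\Sigma=0\}.
\]
Each $\Sigma$ orients $T_xX$, by the rule that $\gamma$ is the chirality operator on $\Sigma$. Thus $G$ fibers over the orientation double cover $\hat X$, and $\Sigma$ defines a $\Spin^c$ structure on the pullback of $TX$. We fix the sign of the chirality operator so that $\Spin^c$ Dirac operators have index $\int\hat A\,e^{c_1/2}$.

Write $\Hom^0$ for the complex linear maps that commute with $\gamma$ and $c$, and $\Hom^1$ for those that anticommute with both. At a point of $\hat X$, let $\Delta$ be the spinor module and let $\Delta'$ be $\Delta$ with its grading reversed. Then
\begin{equation}\label{isotypic}
S_x\otimes\cx=(\Delta\otimes V)\oplus(\Delta'\otimes V'),
\end{equation}
and the fiber of $G$ is the projective space $\mathbb P(V)$. Maps in $\Hom^1$ interchange the two summands. Since $\bA$ is invertible somewhere, $V$ and $V'$ have the same dimension $m$. The classification of real Clifford modules \cite{lm} gives the following facts, where $(\cdot,\cdot)$ is the complex bilinear extension of the metric and congruences are modulo $8$.
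\begin{itemize}
\item If $n\equiv0$ or $4$, conjugation preserves the summands of \eqref{isotypic}, and induces a real or a quaternionic structure on $V$, respectively. So $G'$ is a bundle of non-singular quadrics if $n\equiv0$, and $G'=G$ if $n\equiv4$.
\item If $n\equiv2$ or $6$, conjugation interchanges the summands, so $G'=G$. The space $\Hom^1(\Sigma,\bar\Sigma)$ is a line. For $\phi$ in it, the form $(\phi\,\cdot,\cdot)$ on $\Sigma$ is symmetric if $n\equiv2$ and skew if $n\equiv6$. In the latter case the symmetric form $(\bA\,\cdot,\cdot)$ on $\Delta\otimes V$ induces a skew form on $V$. This form is non-degenerate off $Z_\A$, so $m$ is even.
\end{itemize}
Let $\F\to G'$ be the complex vector bundle with fiber $\Hom^1(\Sigma,\bar\Sigma^\perp)$ if $n\equiv6$, and $\Hom^1(\Sigma,S_x\otimes\cx)$ otherwise.

\begin{lemma}\label{transv}
The map $(x,\Sigma)\mapsto\bA_x|_\Sigma$ is a section of $\F$ transverse to zero. In particular, $\tilde Z$ is a closed manifold.
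\end{lemma}

\begin{proof}
By the facts above, $\F$ consists of those $\phi\in\Hom^1(\Sigma,S_x\otimes\cx)$ for which $(\phi\,\cdot,\cdot)$ is symmetric on $\Sigma$. So it contains $\bA_x|_\Sigma$.

Let $(x,\Sigma)$ be a zero and put $K=\ker\bA_x$. The vertical vectors $\psi\in\Hom^0(\Sigma,K^\perp\otimes\cx)$ are tangent to $G'$. The derivative of the section along $\psi$ is $\bA\psi$, and these derivatives fill out $\Hom^1(\Sigma,K^\perp\otimes\cx)$. Modulo this space, the derivative along a lift of $y\in T_xX$ is $\pi(\nabla_y\bA)|_\Sigma$. Since $\A$ is transverse, it remains to show that each $\phi\in\F$ with values in $K\otimes\cx$ extends to an element of $\L(K)$.

Extend $\phi$ by conjugation to $\Sigma\oplus\bar\Sigma$, and by zero on the orthogonal complement. Let $\pi_0$ be the projection onto $\Sigma\oplus\bar\Sigma$. Then $\pi_0\phi$ is symmetric, because $(\phi\,\cdot,\cdot)$ is symmetric on $\Sigma$ and $\Hom^1(\Sigma,\Sigma)=0$. So $\phi+\phi^*-\pi_0\phi$ is the required extension.
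\end{proof}

Let $\T$ be the vertical tangent bundle of $G'$. By Lemma~\ref{transv}, the 1-jet of $\A$ along $Z_\A$ determines, up to homotopy, an isomorphism
\[
T\tilde Z\oplus\bar\F\ \cong\ TX\oplus\bar\T
\]
of real bundles over $\tilde Z$. The bars indicate that we use the conjugate complex structures. Together with $\Sigma$, these give $\tilde Z$ an orientation and a $\Spin^c$ structure. Let $D^{\tilde Z}$ be its Dirac operator.

\begin{theorem}\label{generic}
Let $n$ be even and let $\A$ be transverse, with $Z_\A\neq X$. Then
\[
\ind D=\begin{cases}\frac14\ind_\cx D^{\tilde Z}&\text{if } n\equiv0 \pmod 8,\\[1mm]
\frac12\ind_\cx D^{\tilde Z}&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Pull back to a flag bundle over $\hat X$; this is injective on rational cohomology. The two summands of \eqref{isotypic} then split into irreducible Clifford bundles $\Sigma_i$ and $\Sigma_i'$, $1\le i\le m$. Let $2v$, $2v_i$, $2v_i'$ be the first Chern classes of the $\Spin^c$ structures $\Sigma$, $\Sigma_i$, $\Sigma_i'$. Put $t_i=e^{v_i}$, $t_i'=e^{v_i'}$ and $\Xi=\sum(t_i-t_i')$. The Atiyah--Singer theorem gives
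\[
2\ind D=\int_{\hat X}\hat A(X)\,\Xi,\qquad
\ind_\cx D^{\tilde Z}=\int_{G'}\hat A(X)\,e^v\,\frac{\Td(\bar\T)}{\Td(\bar\F)}\,c_{\rm top}(\bar\F).
\]
The vertical tangent bundle of $G$, plus a trivial line, has Chern roots $v_i-v$. The bundle $\Hom^1(\Sigma,S\otimes\cx)$ has Chern roots $v_i'-v$. If $n\equiv0$, then $G'$ is cut out by a fiberwise holomorphic section of $\Hom^0(\Sigma,\bar\Sigma)$. If $n\equiv6$, then $\F$ is the complement of $\Hom^1(\Sigma,\bar\Sigma)$. Each of these line bundles has Chern class $-2v$.

Integration over the fibers of $G$ sends a power series $f(v)$ to the sum $\sum_af(v_a)/\prod_{i\ne a}(v_a-v_i)$. So the second integral equals $\int_{\hat X}\hat A(X)\,\Xi'$, where
\[
\Xi'=\sum_at_a\,\omega(t_a)\frac{\prod_i(1-t_i'/t_a)}{\prod_{i\neq a}(1-t_i/t_a)}
=\sum_a\operatorname*{Res}_{t=t_a}\,\omega(t)q(t),\qquad q(t)=\prod_i\frac{t-t_i'}{t-t_i}.
\]
Here $\omega=1$ if $n\equiv2,4$, while $\omega=1-t^{-2}$ if $n\equiv0$ and $\omega=(1-t^{-2})^{-1}$ if $n\equiv6$. In the last case we choose $\Sigma_i'=\bar\Sigma_i$, so that $t_i'=t_i^{-1}$. We evaluate the sum as a rational function, and then substitute the cohomology classes.

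At infinity, $\omega q=1+\Xi/t+O(t^{-2})$. So the finite residues of $\omega q$ add up to $\Xi$. If $n\equiv2,4$, this says that $\Xi'=\Xi$.

If $n\equiv6$, there are two further residues, $\pm\frac12q(\pm1)$. We have $q(-1)=\prod t_i^{-1}$ and $q(1)=(-1)^m\prod t_i^{-1}$. Since $m$ is even the two residues cancel, and again $\Xi'=\Xi$.

If $n\equiv0$, there is a further residue $-q'(0)$ at the origin, where
\[
q'(0)=\Big(\prod_i t_i'/t_i\Big)\sum_i\big(1/t_i-1/t_i'\big).
\]
Conjugation preserves each summand of \eqref{isotypic}, so the symmetric functions of the $v_i$, and those of the $v_i'$, are unchanged when all signs are reversed. Hence $q'(0)=\Xi$ and $\Xi'=2\Xi$.
\end{proof}

\section{Two Counterexamples}\label{sec6}

\noindent{\bf Example 4:} {\it The index formula of Theorem~\ref{loc} fails for $\alpha=2$.}
On $X=S^2$ let $D=\sqrt2\,\bar\partial$, acting on functions. Its real index is $2$. Let $\mu$ be a $(0,1)$-form with just two zeros, both simple and both on the equator. Let $h$ be the height function and put $\A f=h\mu\bar f$. This satisfies \eqref{cond} by \cite[Example~2]{m1}. The set $Z_\A$ is the equator, the rank of $\A$ is constant on it, and $|\A f|\ge\kappa\dist(x,Z_\A)^2|f|$. But every Dirac operator on a circle has index zero.

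\medskip
\noindent{\bf Example 5:} {\it A non-degenerate perturbation without spectral separation.}
Let $V_j$ be the spin $j$ representation of $SU(2)$. Write $J(y)$, $y\in\R^3$, for its Hermitian generators, which have eigenvalues $-j,\dots,j$ when $|y|=1$. Put $\varsigma=2J$ on $V_{1/2}$. Choose a non-zero equivariant family $T(y):V_{1/2}\to V_{3/2}$, linear in $y$. On $V=V_{1/2}\oplus V_{3/2}$ set
\[
H_\theta(y)=\begin{pmatrix}-2J(y)&\theta T(y)^*\\ \theta T(y)&2J(y)\end{pmatrix}.
\]
This is invertible for $y\ne0$ and small real $\theta$. With coefficients in $V_{1/2}\otimes V$ and in two copies of it, respectively, define
\[
L_\theta=\sum_j(\varsigma(e_j)\otimes1)\partial_j+1\otimes H_\theta(y),\qquad
\M_\theta=\begin{pmatrix}0&L_\theta^*\\L_\theta&0\end{pmatrix}.
\]
Then $\M_\theta=\sum b_j\partial_j+a_\theta(y)$, where the $b_j$ are skew-adjoint Clifford generators that anticommute with the Hermitian matrix $a_\theta(y)$. It is an elliptic linear system.

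Let $v_0\neq0$ be an invariant vector in $V_{1/2}\otimes V_{1/2}$, and put $v(y)=(1\otimes T(y))v_0$. Both $v_0$ and $v(y)$ are fixed by the rotations about $y$, so both are annihilated by $\varsigma(y)\otimes1+1\otimes2J(y)$. Also $\sum(\varsigma(e_j)\otimes1)v(e_j)=0$, because $V_{1/2}\otimes V_{3/2}$ has no invariant vector. It follows that $\phi=v_0e^{-|y|^2/2}$ and $\psi=v(y)e^{-|y|^2/2}$ satisfy
\[
L_0\phi=0,\qquad L_0^*\psi=0,\qquad(\partial_\theta L_\theta)\phi=\psi\neq0 .
\]
So the compression of $\partial_\theta\M_\theta$ to $\ker\M_0$ is not zero. By analytic perturbation theory \cite[Ch.~VII]{k}, there is an analytic family of unit Schwartz eigenfunctions
\[
\M_\theta f_\theta=\mu(\theta)f_\theta,\qquad\mu(0)=0,\quad\mu'(0)\neq0 .
\]
Replacing $f_\theta(y)$ by $f_\theta(-y)$ reverses the sign of $\mu$.

Now let $X=\R^4/2\pi\mathbb Z^4$, with coordinates $(t,x_1,x_2,x_3)$. Choose a small smooth function $\theta(t)$ with infinitely many simple zeros $t_1,t_2,\dots$ converging to a point. Necessarily $\theta'(t_i)\to0$. Put
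\[
D=\partial_t+\sum_jb_j\partial_{x_j},\qquad\A=a_{\theta(t)}(\sin x_1,\sin x_2,\sin x_3).
\]
Then $D$ is a Dirac operator, $\A$ satisfies \eqref{cond}, and $\A$ is non-degenerate with $Z_\A$ a union of eight circles. For each $i$, choose the sign of $\mu$ so that $\mu'(0)\theta'(t_i)>0$. Let $\chi_i$ be a cutoff with small support that equals $1$ near $(t_i,0)$, and set
\[
\xi_i=\chi_i\,\exp\Big(-\sqrt s\int_{t_i}^t\mu(\theta(t'))\,dt'\Big)\,f_{\theta(t)}(\sqrt s\,x).
\]
These sections concentrate at single \emph{points} of $Z_\A$, with width $s^{-1/4}$ along the circle. In $D_s\xi_i$ the terms of order $\sqrt s$ cancel. Replacing $\sin x_j$ by $x_j$ costs $O(s^{-1/2})\|\xi_i\|$, and the derivative of the cutoff contributes less. Only the term containing $\theta'(t)\,\partial_\theta f_\theta$ remains, so
\[
\limsup_{s\to\infty}\ \|D_s\xi_i\|/\|\xi_i\|\ \le\ C|\theta'(t_i)|
\]
with $C$ independent of $i$. The supports can be taken disjoint. By the min-max principle,
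\[
\lambda_j(D_s^*D_s)\to0\quad\text{as }s\to\infty,\qquad\text{for every } j .
\]
Thus no fixed Dirac operator on $Z_\A$ describes the small eigenvalues. The spectral separation theorem of \cite{m2} does not extend to all non-degenerate perturbations, and the term $\sqrt s\,\A^Z$ in Theorem~\ref{loc} is needed.

\end{document}
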